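\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of the eccentricity terrain theorems\\ for $\delta$-hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_{\le k}(G)$ be the set of vertices of a graph $G$ whose eccentricity exceeds the radius by at most $k$. Dragan and Guarnera proved that in a $\delta$-hyperbolic graph this set, like every disk, is $(2\delta-1)$-pseudoconvex, and that its diameter is at most $2k+4\delta+1$. They also bounded the hills and plains that the eccentricity function can form along a shortest path. We give a short common proof of these results, with the same constants. The eccentricity function obeys the four-point inequality as if it were the distance to one more vertex. Hence the vertices of a shortest path that lie at or above a given eccentricity level are covered by two disks centered at the ends of the path. The theorems follow by choosing the level.
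\end{abstract}

\section{Introduction}

For a vertex $v$ of a graph $G=(V,E)$, let $e(v)=\max_{u\in V}d(u,v)$ be its \emph{eccentricity}. The least and greatest eccentricities are the \emph{radius} $\rad(G)$ and the \emph{diameter} $\diam(G)$. For an integer $k\ge0$ put
\[
C_{\le k}(G)=\{v\in V: e(v)\le \rad(G)+k\},
\]
and write $C(G)=C_{\le0}(G)$ for the \emph{center}. Viewing $e(v)$ as the altitude of $v$ turns $G$ into a landscape, which Dragan and Guarnera~\cite{DG} call the \emph{eccentricity terrain}.

In a tree, the sets $C_{\le k}(G)$ are convex and every shortest path to a nearest central vertex descends at each step. The results of~\cite{DG} measure how much of this survives when the metric is only approximately that of a tree. Following Gromov~\cite{Gromov}, $G$ is \emph{$\delta$-hyperbolic} if all $x,y,z,v\in V$ satisfy
\begin{equation}\label{eq:four}
d(x,y)+d(z,v)\le\max\{d(y,z)+d(x,v),\ d(x,z)+d(y,v)\}+2\delta .
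\end{equation}
This is the usual condition that the largest of the three sums exceeds the second largest by at most $2\delta$.

\subsection{Our contribution}

We give a new proof of the main structural theorem of~\cite{DG}, on the pseudoconvexity and the diameter of the sets $C_{\le k}(G)$ (Theorem~\ref{th:convex} below), and of the accompanying description of the terrain (Theorems~\ref{th:effort}--\ref{th:hills}). Nothing is assumed beyond~\eqref{eq:four}.

The argument has two steps, both in Section~\ref{sec:prelim}. First, maximize~\eqref{eq:four} over $v$. Second, count the vertices of a shortest $(x,y)$-path that have eccentricity at least $m$: by the first step, each lies within $e(x)-m+2\delta$ of $x$ or within $e(y)-m+2\delta$ of $y$. The principal bounds are this one statement at four levels.
\begin{center}
\begin{tabular}{ll}
level $m$ & conclusion\\ \hline
$\rad(G)+k+1$ & $C_{\le k}(G)$ is $(2\delta-1)$-pseudoconvex\\
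$\rad(G)$ & $\diam(C_{\le k}(G))\le 2k+4\delta+1$\\
$e(x)$ & the bound $4\delta+1$ for end-minimal paths and plains\\
$e(x)+1$ & the bound $4\delta-1$ for strict end-minimal paths and terraces
\end{tabular}
\end{center}

For comparison, \cite{DG} reaches Theorem~\ref{th:convex} through five lemmas and two corollaries. It orders the three distance sums and splits into cases according to a Gromov product. It then treats disks, shows that pseudoconvexity survives intersection, and writes $C_{\le k}(G)$ as an intersection of disks. The diameter needs a separate midpoint argument. None of these steps is used here. The terrain theorems of~\cite{DG} return to the Gromov product cases for one shape after another, whereas in Section~\ref{sec:terrain} all shapes are handled by one additive cost on paths.

Section~\ref{sec:estimates} shows that the remaining theorems of~\cite{DG}, on estimating eccentricities, come from the same inequality. As a by-product, the error $6\delta$ of their linear-time spanning tree can be replaced by $(4+\varepsilon)\delta+1$ for any fixed $\varepsilon>0$.

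\subsection{Related works}

The bound $\diam(C(G))\le4\delta+1$ and the analysis of furthest-vertex searches in hyperbolic graphs are due to Chepoi, Dragan, Estellon, Habib and Vax\`es~\cite{CDEHV}. They were developed further in~\cite{DHV}, where the four-point condition is also used in a form equivalent to~\eqref{eq:four}. Eccentricity approximating spanning trees were introduced by Prisner~\cite{Prisner} and constructed for graphs with thin triangles in~\cite{CDHVA}. Approximate descent toward the center was studied in~\cite{AD} and, for weighted eccentricities, in~\cite{CCDDV}.

The closest arguments are in~\cite{DG} and~\cite{DDG}. The inequality in Lemma~\ref{lem:cover}$(i)$ below is not new: for distances and for eccentricities it follows from~\cite[Lemma~1]{DG}. What we add is its derivation without cases, the count in Lemma~\ref{lem:cover}$(ii)$, and the reduction of the theorems to these two statements. Dragan, Ducoffe and Guarnera~\cite[Section~2]{DDG} prove the pseudoconvexity of disks directly, by ordering the three sums and arguing by contradiction. We take the notation $e_M$ from that paper.

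Two familiar ideas also appear. Passing the four-point condition from points to functions underlies Lang's theorem that injective hulls preserve hyperbolicity~\cite{Lang}. The cost in Section~\ref{sec:terrain} is the standard reweighting of edges by a potential, as in~\cite{Johnson}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite connected unweighted graph satisfying~\eqref{eq:four}. As in~\cite{DG}, $2\delta$ is a nonnegative integer; this is automatic for the least admissible $\delta$. The \emph{interval} $I(x,y)$ consists of the vertices $z$ with $d(x,z)+d(z,y)=d(x,y)$. The \emph{disk} $D(v,r)$ consists of the vertices within distance $r$ of the vertex $v$. Diameters of vertex sets are measured in $G$. The \emph{inner} vertices of a path are those other than its ends, and $t^+=\max\{t,0\}$.

For a nonempty set $M\subseteq V$ let $e_M(u)=\max_{v\in M}d(u,v)$. We need two instances: $e_V=e$, and $e_{\{v\}}$, the distance to $v$.

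\begin{lemma}\label{lem:four}
For every nonempty $M\subseteq V$ and all $x,y,z\in V$,
\[
d(x,y)+e_M(z)\le\max\{d(y,z)+e_M(x),\ d(x,z)+e_M(y)\}+2\delta .
\]
\end{lemma}
\begin{proof}
Take the maximum of each side of~\eqref{eq:four} over $v\in M$.
\end{proof}

For $M=V$ this is~\eqref{eq:four} with $v$ replaced by an extra point at distance $e(u)$ from each vertex $u$. The sets $C_{\le k}(G)$ are the disks around that point, which explains why they behave like disks.

\begin{lemma}\label{lem:cover}
Let $x,y\in V$.
\begin{enumerate}
\item[$(i)$] For every nonempty $M\subseteq V$ and every $z\in I(x,y)$,
\[
d(x,z)\le e_M(x)-e_M(z)+2\delta\qquad\text{or}\qquad d(y,z)\le e_M(y)-e_M(z)+2\delta .
\]
\item[$(ii)$] If all inner vertices of some shortest $(x,y)$-path have eccentricity at least $m$, then
\[
d(x,y)\le 1+(e(x)-m+2\delta)^+ +(e(y)-m+2\delta)^+ .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
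For $(i)$, substitute $d(x,y)=d(x,z)+d(y,z)$ in Lemma~\ref{lem:four}. For $(ii)$, part $(i)$ puts each inner vertex within $e(x)-m+2\delta$ of $x$ or within $e(y)-m+2\delta$ of $y$. At most $t^+$ inner vertices lie within distance $t$ of a given end, and there are $(d(x,y)-1)^+$ inner vertices in all.
\end{proof}

\section{Pseudoconvexity and diameter of the sets $C_{\le k}(G)$}\label{sec:convex}

A set $S\subseteq V$ is \emph{$\beta$-pseudoconvex}~\cite{DG} if, whenever $x,y\in S$, each vertex of $I(x,y)\setminus S$ is within distance $\beta$ of $x$ or of $y$. It is \emph{convex} if $I(x,y)\subseteq S$ whenever $x,y\in S$.

\begin{theorem}[{\cite[Theorem~1]{DG}}]\label{th:convex}
In a $\delta$-hyperbolic graph $G$, all disks and all sets $C_{\le k}(G)$ are $(2\delta-1)$-pseudoconvex if $\delta>0$, and convex if $\delta\le1/2$. Moreover, $\diam(C_{\le k}(G))\le2k+4\delta+1$.
\end{theorem}
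\begin{proof}
Each of these sets has the form $S=\{u:e_M(u)\le r\}$, with $M=\{v\}$ or $M=V$. If $x,y\in S$ and $z\in I(x,y)\setminus S$, then $e_M(z)$ exceeds both $e_M(x)$ and $e_M(y)$ by at least one. By Lemma~\ref{lem:cover}$(i)$, $z$ is within $2\delta-1$ of $x$ or of $y$. For $\delta\le1/2$ no such $z$ exists, since $z\ne x,y$.

If $x,y\in C_{\le k}(G)$, then Lemma~\ref{lem:cover}$(ii)$ with $m=\rad(G)$ gives $d(x,y)\le1+2(k+2\delta)$.
\end{proof}

\section{Shapes of the terrain}\label{sec:terrain}

We use the terminology of~\cite{DG}. Let $P(y,x)$ be a shortest path, traversed from $y$ to $x$. An edge is \emph{up}, \emph{horizontal} or \emph{down} according as the eccentricity changes along it by $1$, $0$ or $-1$. An \emph{up-hill} is a maximal nonempty run of up edges, and its length is its \emph{height}. A \emph{plain} is a maximal nonempty run of horizontal edges, and its length is its \emph{width}. A plain with a neighboring path vertex on each side is a \emph{plateau} if both neighbors are lower than the plain, and a \emph{terrace} if exactly one is. The path is \emph{end-minimal} if none of its vertices is lower than $x$. It is \emph{strict end-minimal} if all its other vertices are higher than $x$.

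Define the \emph{effort} of going from $u$ to $v$ by
\[
W(u,v)=d(u,v)+e(v)-e(u).
\]
Effort adds up along a shortest path, and an up, horizontal or down edge costs $2$, $1$ or $0$, respectively. So a shortest path from $u$ to $v$ with $\mathcal U$ up edges and $\mathcal H$ horizontal edges has effort $W(u,v)=2\mathcal U+\mathcal H$, an identity also found in~\cite[Lemma~7]{DG}. In particular, no subpath costs more than the whole path, and
\begin{equation}\label{eq:rise}
W(u,v)\ge 2(e(v)-e(u)).
\end{equation}
For $M=V$, Lemma~\ref{lem:cover}$(i)$ says that \emph{every vertex of a shortest path can be reached from one of the two ends with effort at most $2\delta$.}

\begin{theorem}[{\cite[Theorem~4]{DG}}]\label{th:effort}
Let $P(y,x)$ be a shortest path in a $\delta$-hyperbolic graph.
\begin{enumerate}
\item[$(i)$] If it is end-minimal, then $W(y,x)\le4\delta+1$.
\item[$(ii)$] If it is strict end-minimal, then $W(y,x)\le(4\delta-1)^+$.
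\item[$(iii)$] Let $z\in P(y,x)$. If $e(z)>e(x)+\delta$, or if $e(z)\ge e(x)$ and $d(x,z)>2\delta$, then $W(y,z)\le2\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part $(i)$ is Lemma~\ref{lem:cover}$(ii)$ with $m=e(x)$. In $(ii)$ we may assume $y\ne x$, so $e(y)\ge e(x)+1$. Then $m=e(x)+1$ gives $W(y,x)\le(2\delta-1)^++2\delta=(4\delta-1)^+$. In $(iii)$ we have $W(x,z)>2\delta$, by~\eqref{eq:rise} under the first hypothesis and by definition under the second. So the end from which $z$ is reached with effort at most $2\delta$ is $y$.
\end{proof}

The bounds on individual shapes now follow by adding up costs.

\begin{theorem}[{\cite[Theorem~2]{DG}}]\label{th:plains}
Let $P(y,x)$ be a shortest path in a $\delta$-hyperbolic graph, and let $\mu=\min\{e(x),e(y)\}$.
\begin{enumerate}
\item[$(i)$] Plains have width at most $4\delta+1$. Terraces require $\delta>0$ and have width at most $4\delta-1$. Plateaus require $\delta>1/2$ and have width at most $4\delta-3$.
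\item[$(ii)$] A plain of eccentricity greater than $\mu+\delta$ has width at most $2\delta$, and at most $2\delta-2$ if it is a plateau. For $\delta=1$, there is no plateau of eccentricity greater than $\mu+1$, and none at all if $P(y,x)$ is strict end-minimal.
\item[$(iii)$] If $u,v\in P(y,x)$ are both at distance more than $2\delta$ from both ends and $e(u)=e(v)\ge\mu$, then $d(u,v)\le2\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $w\ge1$ be the width of the plain in question.

$(i)$ A plain is an end-minimal path of effort $w$. A terrace, traversed toward its lower neighbor and extended to it, is a strict end-minimal path of effort $w$. Theorem~\ref{th:effort} applies to both. A plateau of eccentricity $m$, extended to its two neighbors, satisfies $w+2\le1+2(2\delta-1)^+$ by Lemma~\ref{lem:cover}$(ii)$.

For the other two parts, reverse the path if necessary so that $\mu=e(x)$.

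$(ii)$ The last vertex $z$ of the plain has $W(y,z)\le2\delta$ by Theorem~\ref{th:effort}$(iii)$. The plain contributes $w$ to this effort, and the up edge entering a plateau contributes $2$ more. For $\delta=1$ this excludes plateaus above $\mu+1$. On a strict end-minimal path every plateau is that high, since the vertex preceding it is already higher than $x$.

$(iii)$ If $u$ precedes $v$, then $d(u,v)=W(u,v)\le W(y,v)\le2\delta$ by Theorem~\ref{th:effort}$(iii)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3]{DG}}]\label{th:hills}
Let $P(y,x)=(y=v_0,\dots,v_p=x)$ be an end-minimal shortest path in a $\delta$-hyperbolic graph.
\begin{enumerate}
\item[$(i)$] Up-hills have height at most $\delta$.
\item[$(ii)$] If $z\in P(y,x)$ and $d(x,z)>2\delta$, then $e(z)\le e(y)-d(y,z)+2\delta$ and $e(z)\le e(y)+\delta$.
\item[$(iii)$] If $i\le p-2\delta-1$ and $0\le j\le i-2\delta-1$, then $e(v_i)<e(v_j)$.
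\end{enumerate}
\end{theorem}
\begin{proof}
Each part is an application of Theorem~\ref{th:effort}$(iii)$.

$(i)$ The top $z$ of an up-hill of height $h>\delta$ would have $e(z)>e(x)+\delta$. Then $2h\le W(y,z)\le2\delta$, which is impossible.

$(ii)$ The first inequality is $W(y,z)\le2\delta$, and the second follows from it by~\eqref{eq:rise}.

$(iii)$ We have $(i-j)+e(v_i)-e(v_j)=W(v_j,v_i)\le W(y,v_i)\le2\delta<i-j$.
\end{proof}

A vertex has \emph{locality greater than one} if it is not central and has no neighbor of smaller eccentricity.

\begin{corollary}[\cite{DG}]
A shortest path from a vertex $y$ to a nearest central vertex $x$ contains at most $(4\delta-1)^+$ vertices of locality greater than one. At most $2\delta$ of them have eccentricity greater than $\rad(G)+\delta$, and at most $2\delta+1$ of them are at distance more than $2\delta$ from $C(G)$.
\end{corollary}
\begin{proof}
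The path is strict end-minimal, and it leaves each such vertex by an edge of cost at least one. Theorem~\ref{th:effort}$(ii)$ gives the first bound. For the second, apply Theorem~\ref{th:effort}$(iii)$ to the successor of the last vertex being counted, which is at least as high as that vertex. For the third, apply it to the last vertex being counted.
\end{proof}

\section{Estimates for the eccentricity of a vertex}\label{sec:estimates}

Let $F(x)$ be the set of vertices at distance $e(x)$ from $x$. Two vertices $x,y$ are \emph{mutually distant} if $y\in F(x)$ and $x\in F(y)$. We use the elementary bound $\diam(G)\le2\rad(G)$.

\subsection{Eccentricity and the distance to the center}

\begin{theorem}[{\cite[Theorem~5]{DG}}]
Every vertex $x$ of a $\delta$-hyperbolic graph $G$ satisfies
\begin{align*}
d(x,C(G))-4\delta&\le e(x)-\rad(G)\le d(x,C(G)),\\
d(x,C_{\le2\delta}(G))&\le e(x)-\rad(G)\le d(x,C_{\le2\delta}(G))+2\delta .
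\end{align*}
\end{theorem}
\begin{proof}
Both upper bounds follow from $e(x)\le d(x,c)+e(c)$. The first lower bound follows from Theorem~\ref{th:effort}$(ii)$, applied to a shortest path from $x$ to a nearest central vertex.

For the second, take $y\in F(x)$ and $c\in I(x,y)$ with $d(y,c)=\rad(G)$. Then $e(x)-d(x,c)=\rad(G)$ and $e(y)-d(y,c)\le\rad(G)$. Lemma~\ref{lem:cover}$(i)$ gives $c\in C_{\le2\delta}(G)$, and $d(x,c)=e(x)-\rad(G)$.
\end{proof}

\subsection{Additive approximation of all eccentricities}

Given $x\in V$ and $y\in F(x)$, call $g=e(y)-e(x)$ the \emph{gap} of the pair $(x,y)$. It is a nonnegative integer, and it is zero exactly when $x,y$ are mutually distant. To the pair we attach the following objects.
\begin{itemize}
\item The estimate $\hat e(v)=\max\{d(x,v),d(y,v)\}$.
\item Any \emph{middle} vertex $c\in I(x,y)$, meaning that $|d(x,c)-d(y,c)|\le1$.
\item Any breadth-first search tree $T$ rooted at $c$, with eccentricity function $e_T$.
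\end{itemize}

\begin{lemma}\label{lem:gap}
If $(x,y)$ has gap $g$, then every vertex $v$ satisfies
\[
\hat e(v)\le e(v)\le\hat e(v)+2\delta+g\qquad\text{and}\qquad e(v)\le e_T(v)\le e(v)+4\delta+1+g .
\]
\end{lemma}
\begin{proof}
The lower bounds are immediate. Put $\ell=d(x,y)$, so that $e(x)\le e(y)=\ell+g$. Lemma~\ref{lem:four} gives $\ell+e(v)\le\hat e(v)+\ell+g+2\delta$, which is the first upper bound. In particular, $e(c)\le\lceil\ell/2\rceil+2\delta+g$. Lemma~\ref{lem:cover}$(i)$ with $M=\{v\}$ and $z=c$ gives $d(v,c)\le e(v)-\lfloor\ell/2\rfloor+2\delta$. Add these two inequalities and use $e_T(v)\le d(v,c)+e(c)$.
\end{proof}

To find a pair with a small gap, start at any vertex $u_0$ and repeatedly choose $u_{i+1}\in F(u_i)$, at a cost of $O(|E|)$ per step. Let $g_i$ be the gap of $(u_i,u_{i+1})$. Apply~\eqref{eq:four} with $d(x,y)=\diam(G)$, $z=u_0$ and $v=u_1$. This gives $\diam(G)+e(u_0)\le e(u_0)+e(u_1)+2\delta$, the well-known bound of~\cite{CDEHV}. Therefore, for every $j\ge1$,
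\begin{equation}\label{eq:gaps}
g_1+\dots+g_j=e(u_{j+1})-e(u_1)\le\diam(G)-e(u_1)\le2\delta .
\end{equation}

\begin{theorem}[{\cite[Theorems~6 and~7]{DG}}]
A mutually distant pair of a $\delta$-hyperbolic graph can be found in $O((\delta+1)|E|)$ time. For every such pair $x,y$ and every vertex $v$,
\[
\hat e(v)\le e(v)\le\hat e(v)+2\delta\qquad\text{and}\qquad e(v)\le e_T(v)\le e(v)+4\delta+1 .
\]
Also, $e(c)\le\lceil d(x,y)/2\rceil+2\delta\le\rad(G)+2\delta$ and $d(x,y)\ge2\rad(G)-4\delta-1$.
\end{theorem}
\begin{proof}
By~\eqref{eq:gaps}, one of $g_1,\dots,g_{2\delta+1}$ is zero. The displayed bounds are Lemma~\ref{lem:gap} with $g=0$. The last two claims follow by taking $v=c$ and using $d(x,y)\le2\rad(G)\le 2e(c)$.
\end{proof}

Part $(i)$ of the next theorem is~\cite[Theorem~8]{DG}. The proof given there handles an early mutually distant pair by using the tree of that pair, and we make this stopping rule explicit. Part $(ii)$ is the improvement mentioned in the introduction.

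\begin{theorem}
Let $G$ be $\delta$-hyperbolic and let $k\ge0$ be an integer. Consider the pairs $(u_i,u_{i+1})$ with $1\le i\le k+1$.
\begin{enumerate}
\item[$(i)$] Suppose $k\le2\delta$. Choose the first mutually distant pair, or the last pair if there is none. Then $e(v)\le e_T(v)\le e(v)+6\delta+1-k$ for all $v$.
\item[$(ii)$] Choose a pair with the smallest gap, and put $q=\lfloor2\delta/(k+1)\rfloor$. Then, for all $v$,
\[
e(v)-2\delta-q\le\hat e(v)\le e(v)\le e_T(v)\le e(v)+4\delta+1+q .
\]
\end{enumerate}
In both cases $\hat e$ and $T$ are computed in $O((k+1)|E|)$ time without knowledge of $\delta$.
\end{theorem}
\begin{proof}
In $(i)$, either the chosen gap is zero, or $g_1,\dots,g_k\ge1$ and so $g_{k+1}\le2\delta-k$ by~\eqref{eq:gaps}. In $(ii)$, the chosen gap is at most $q$ by~\eqref{eq:gaps}. Apply Lemma~\ref{lem:gap}. The computation consists of breadth-first searches from $u_0,\dots,u_{k+2}$ and from $c$.
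\end{proof}

For fixed $\varepsilon>0$, take $k+1=\lceil2/\varepsilon\rceil$ in $(ii)$. In linear time we then obtain all eccentricities with one-sided error at most $(2+\varepsilon)\delta$, and a spanning tree with error at most $(4+\varepsilon)\delta+1$.

\end{document}
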